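\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Torus}{\mathbb T}
\newcommand{\Integers}{\mathbb Z}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Nonlinear echoes in Sobolev spaces by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bedrossian's theorem that arbitrarily
small Sobolev perturbations of a stable equilibrium of the Vlasov--Poisson
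equations on $\Torus_x\times\Real_v$ can lose any prescribed number of derivatives
relative to free transport. The loss comes from a cascade of plasma echoes whose
length does not depend on the size of the data. The exact solution is obtained from
this cascade by one application of the contraction mapping principle, in a norm with
a large exponential weight in the spatial frequency. Gravitational and electrostatic
interactions are treated together, near a fixed small background, and a loss of $R$
derivatives is obtained in $H^\sigma$ for every $\sigma\ge R+4$.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
Let $F=f^0(v)+h(t,x,v)$ be a distribution of particles on $\Torus_x\times\Real_v$,
$\Torus=\Real/2\pi\Integers$, close to a homogeneous equilibrium $f^0$. In terms of
$h$, the Vlasov--Poisson equations read
\begin{equation}\label{eq:VP}
\left\{\begin{aligned}
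&\partial_t h+v\,\partial_x h+E(t,x)\,\partial_v(f^0+h)=0,\\
&E=-\partial_xW*_x\rho,\qquad \rho(t,x)=\int_\Real h(t,x,v)\,dv,\\
&h(0)=h_{in}.
\end{aligned}\right.
\end{equation}
Throughout, we fix $\gamma_0\ge1$ and $\zeta\in\{-1,+1\}$ and take
\[
\widehat W(k)=\zeta\abs{k}^{-1-\gamma_0},\qquad k\ne0 .
\]
The interaction is gravitational for $\zeta=-1$ and electrostatic for $\zeta=+1$; the
physical exponent is $\gamma_0=1$. The question is whether smallness of $h_{in}$ in
$H^\sigma$ forces the behavior of the linearized equations. For those, the field
decays like $t^{-\sigma}$ and the profile
\begin{equation}\label{eq:profile}
f(t,x,v):=h(t,x+tv,v)
\end{equation}
stays small in $H^\sigma$. Bedrossian \cite{B} showed that the answer is no. Our
purpose is to give an elementary proof of his theorem.

\subsection{Background}
\subsubsection{Earlier work on Landau damping}
Decay of the field in the linearized problem goes back to Landau \cite{Landau}.
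Mouhot and Villani \cite{MV} proved it for the nonlinear problem, for small data that
are analytic or in a Gevrey class of index close to $1$. All Gevrey indices below $3$
were reached by Bedrossian, Masmoudi and Mouhot \cite{BMM}, with a shorter proof by
Grenier, Nguyen and Rodnianski \cite{GNR1}, and the index $3$ by Ionescu, Pausader,
Wang and Widmayer \cite{IPWW}. At low regularity, Lin and Zeng \cite{LZ} found
undamped waves arbitrarily close to equilibrium in $H^s$ for $s<3/2$.

\subsubsection{Echo cascades}
At high regularity the obstruction is the plasma echo \cite{MWGO}. A packet of the
profile at frequency $(k,\eta)$ produces a field only near the time $\eta/k$. If a
wave of amplitude $a$ and spatial frequency $1$ is present, this field acts on the
wave and creates a packet at $(k-1,\eta)$. The new packet is larger by a factor of
about $a\eta/k^{2+\gamma_0}$, and it produces its own field at the later time
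$\eta/(k-1)$.

In \cite{B} the number of echoes grows logarithmically as the data shrink. The data
are found by solving the nonlinear equation backward in time. The error is controlled
by a five-part bootstrap, with paraproducts and a Gevrey-$3$ multiplier adapted to the
echo times, and the electrostatic sign needs a separate argument. Zillinger \cite{Z}
observed that a wave with compact Fourier support is an exact solution with no field
after an initial time, and he analyzed the cascade for the equations linearized around
such a wave when $f^0=0$. Grenier, Nguyen and Rodnianski \cite{GNR2} constructed
nonlinear solutions with infinitely many echoes of decreasing amplitude.

Two recent preprints go beyond \cite{B} in other directions. Luo \cite{Luo} obtains
infinite-time Sobolev growth from Gevrey-$3$ data near fixed Penrose-stable equilibria,
using weighted energy estimates and a high-order Taylor expansion. Zhao and Zi
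\cite{ZZ} prove norm inflation near a Maxwellian in the presence of weak Landau
collisions. Both use cascades of unbounded length and require long arguments. We do
not recover those results.

\subsection{Main results}
As in \cite{B}, the background is
\[
f^0(v)=\frac{4\pi\delta}{1+v^2},\qquad \delta>0 .
\]

\begin{theorem}[Loss of derivatives through echoes]\label{thm:main}
Let $R\ge1$ and $\sigma\ge R+4$. There are positive constants $\delta_0(R)$, $c(R)$
and $\eps_0(R,\sigma)$ with the following property, for either sign $\zeta$. For all
$0<\eps\le\eps_0$, $0<\delta\le\delta_0$ and $t_\star\ge\eps^{-3}$, there is a real
analytic $h_{in}$ with
\begin{equation}\label{eq:data}
f^0+h_{in}>0,\qquad \norm{\jap v h_{in}}_{H^\sigma}\le\eps,
\end{equation}
such that the solution of \eqref{eq:VP} and its profile \eqref{eq:profile} satisfy
\begin{subequations}\label{eq:concl}
\begin{align}
\norm{f(t_\star)}_{H^{\sigma-R+z}}&\ge c\,t_\star^{z}\qquad\text{for all }z\ge0,\\
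\abs{\widehat E(t_\star,\pm1)}&\ge c\,t_\star^{R-\sigma}.
\end{align}
\end{subequations}
If also $t_\star\ge\delta^{-3}$, then $h_{in}$ has mean zero.
\end{theorem}

This contains both parts of the main theorem of \cite{B}.

\begin{corollary}[{\cite[Theorem 1]{B}}]\label{cor:B}
Fix $R\ge1$ and $p\in(0,1)$, and let $\sigma\ge R+4$. For all sufficiently small
$\eps$, in each of the following cases there is a real analytic $h_{in}$ with
$f^0+h_{in}>0$ and with the stated size, for which \eqref{eq:concl} holds at a time
$t_\star=t_\star(\eps)$ satisfying $\eps t_\star\to\infty$ as $\eps\to0$:
\begin{itemize}
\item[(i)] $\zeta=-1$ and $0<\delta\le\delta_0(\sigma)$, with
$\norm{\jap vh_{in}}_{H^\sigma}\le\eps^{1-p}$ and
$\norm{\jap vh_{in}}_{H^{\sigma-3}}\le\eps$;
\item[(ii)] $\zeta=\pm1$ and $0<\delta\le\eps^p$, with
$\norm{\jap vh_{in}}_{H^\sigma}\le\eps$.
\end{itemize}
\end{corollary}
\begin{proof}
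Take $t_\star=\eps^{-3}$ in Theorem \ref{thm:main}. For (ii), require
$\eps^p\le\delta_0$. For (i), note that the $\delta_0$ constructed below depends on $R$
only through the integer $\lceil2R\rceil\le2\sigma$. A minimum over finitely many
values therefore gives a threshold that depends on $\sigma$ alone.
\end{proof}

\begin{remark}\label{rmk:mean}
Zero mean is a standing convention in \cite{B}, although the statement of the theorem
there does not mention it. With $t_\star=\eps^{-3}$, our data have mean zero whenever
$\delta\ge\eps$. This covers a fixed background with $\eps\to0$, and also
$\delta=\eps^p$. For $\delta<\eps$, Theorem \ref{thm:main} gives both mean-zero data
with $t_\star=\delta^{-3}$ and data of possibly nonzero mean with $t_\star=\eps^{-3}$.
Such an alternative cannot be avoided. If $f^0+h_{in}>0$ and $h_{in}$ has mean zero,
conservation of mass gives
$\abs{\widehat E(t,\pm1)}\le\frac1{2\pi}\iint F=4\pi^2\delta$. Hence \eqref{eq:concl}
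cannot hold for such data as $\delta\to0$ with $c$ and $t_\star$ fixed.
\end{remark}

\begin{remark}
Unlike \cite[Theorem 1]{B}, Theorem \ref{thm:main} allows a fixed background in the
electrostatic case, and every sufficiently large time $t_\star$. On the other hand, the
proof in \cite{B} gives information beyond the statement of that theorem: it works on
the shorter time scale $\eps^{-1}\abs{\log\eps}^3$ and describes the density between
echoes. We do not pursue these points, nor the companion stability result
\cite[Theorem 2]{B}.
\end{remark}

Several ingredients are borrowed. The two-wave form of the data, and the reduced system
that keeps only the transitions $k\to k-1$, come from \cite{B}. The field-free wave
with nonnegative, compactly supported Fourier transform, and the resulting explicit
cascade, come from \cite{Z}. We shift the support of the wave so that its field
vanishes from time zero. The bilinear estimate in \S\ref{sec:norm} is the classical
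Cauchy--Kovalevskaya device of a shrinking radius of analyticity \cite{Nishida}, with
the supremum in time taken inside the sum over frequencies as in \cite{Chemin}.

The simplification lies in the nonlinear stability argument. We use only about $2R$
echoes, each gaining a factor of order $t_\star^{1/2}$, and we give the spatial mode
$k$ the weight $\Lambda^{\abs k}$, where $\Lambda$ is a constant multiple of that gain.
Transitions toward $k=0$ are then contractive. Transitions away from $k=0$ are large,
but they produce no field and can be removed by a substitution. For a cascade of fixed
length the weight is sharp up to a constant. A single estimate therefore shows that
both the background and the nonlinearity are small corrections to the last echo.

\subsubsection*{Notation and conventions}
We use the transforms
\[
\widehat f(k,\eta)=\frac1{2\pi}\iint e^{-ikx-i\eta v}f\,dx\,dv,\qquad
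\widehat\rho(k)=\frac1{2\pi}\int e^{-ikx}\rho\,dx,
\]
and normalize the convolution so that $\widehat E(k)=-ik\widehat W(k)\widehat\rho(k)$
and $\widehat E(0)=0$. Placing the factors $2\pi$ differently changes only numerical
constants below. We write $\jap v=(1+v^2)^{1/2}$ and
$\norm f_{H^s}^2=\sum_k\int(1+k^2+\eta^2)^s\abs{\widehat f(k,\eta)}^2d\eta$.
A function $u(t,k,\eta)$ is \emph{even} if $u(t,-k,-\eta)=u(t,k,\eta)$. All constants
may depend on $\gamma_0$; other dependence is shown by subscripts, as in $\lesssim_N$.
A \emph{solution} of \eqref{eq:VP} on $[0,T]$ is a $C^1$ solution for which
$\jap v^2(\abs h+\abs{\nabla_{x,v}h})$ is bounded. Solutions are unique; see Appendix
\ref{sec:app}.

\section{Outline}\label{sec:outline}
Write $T=t_\star$. The profile satisfies
\begin{equation}\label{eq:glide}
\partial_tf+E(t,x+tv)(\partial_v-t\partial_x)(f^0+f)=0,\qquad
\widehat\rho(t,k)=\widehat f(t,k,kt).
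\end{equation}
For $G=\widehat{f^0}+\widehat f$, this takes the form
\begin{equation}\label{eq:duhamel}
G=G(0)+B(G,G),
\end{equation}
where
\begin{equation}\label{eq:B}
B(u,u')(t,k,\eta)=-\sum_{\ell\ne0}\ell\,\widehat W(\ell)\int_0^t
u(\tau,\ell,\ell\tau)\,(\eta-k\tau)\,u'(\tau,k-\ell,\eta-\ell\tau)\,d\tau .
\end{equation}
Note that $\abs{\ell\,\widehat W(\ell)}\le1$, and that $B$ maps pairs of real even
functions to real even functions. Call $u$ \emph{field-free} if $u(t,\ell,\ell t)=0$
for all $\ell\ne0$ and $t\in[0,T]$. In that case $B(u,\cdot)=0$.

\medskip\noindent\textbf{Step 1: Choice of the initial data.}
Set
\begin{equation}\label{eq:param}
N=\lceil2R\rceil+2,\qquad a=T^{-1/2},\qquad b=T^{R-\sigma}(aT)^{1-N}.
\end{equation}
We always assume $T\ge2N$, so $T\ge8$. The choice of $N$ gives $b\le aT^{-\sigma}$.
Fix $\varphi\in C_c^\infty((0,1))$ with $\varphi\ge0$ and $\int\varphi=1$. The function
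$\psi(v)=\frac1{2\pi}\int e^{i\eta v}\varphi(\eta)\,d\eta$ is entire and of Schwartz
class. Define
\begin{equation}\label{eq:waves}
f^L=2a\operatorname{Re}\bigl(e^{-ix}\psi(v)\bigr),\qquad
f^H=b\,\frac{\cos(Nx+Tv)}{1+v^2}.
\end{equation}
The transforms of $f^0$, $f^L$ and $f^H$ are real and even, and their only nonzero
modes are
\begin{equation}\label{eq:modes}
\widehat{f^0}(0,\eta)=4\pi^2\delta e^{-\abs\eta},\qquad
\widehat{f^L}(\pm1,\eta)=a\varphi(\mp\eta),\qquad
\widehat{f^H}(\pm N,\eta)=\frac\pi2\,b\,e^{-\abs{\eta\mp T}}.
\end{equation}
In particular, $\widehat{f^0}$ and $\widehat{f^L}$ are field-free.

\medskip\noindent\textbf{Step 2: The approximate solution.}
For real even $u$, define linear operators $S$, $D$, $U$ by
\begin{equation}\label{eq:SDU}
B(u,\widehat{f^0})=Su,\qquad B(u,\widehat{f^L})=Du+Uu .
\end{equation}
In the second expression only the terms of \eqref{eq:B} with $k=\ell\pm1$ occur. The
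operator $D$ (down) consists of those with $\abs k=\abs\ell-1$, and $U$ (up) of those
with $\abs k=\abs\ell+1$. Both $Du$ and $Uu$ are real and even. Explicitly,
\begin{align}
Du(t,k,\eta)&=\frac{-\zeta a}{(k+1)^{\gamma_0}}\int_0^t
u\bigl(\tau,k+1,(k+1)\tau\bigr)(\eta-k\tau)\,\varphi\bigl(\eta-(k+1)\tau\bigr)\,d\tau,
\quad k\ge1,\label{eq:D}\\
Uu(t,k,\eta)&=\frac{-\zeta a}{(k-1)^{\gamma_0}}\int_0^t
u\bigl(\tau,k-1,(k-1)\tau\bigr)(\eta-k\tau)\,\varphi\bigl((k-1)\tau-\eta\bigr)\,d\tau,
\quad k\ge2.\label{eq:U}
\end{align}
When $\eta=kt$, the argument of $\varphi$ in \eqref{eq:U} is nonpositive. Hence
\begin{equation}\label{eq:free}
Uu\text{ is field-free, and it vanishes on the modes }\abs k\le1 .
\end{equation}
The approximate solution keeps only $D$:
\[
u^E=\sum_{j=0}^ND^j\widehat{f^H}.
\]
The $j$th term is supported on $\abs k=N-j$. Since $D$ annihilates functions supported
on $k=0$,
\begin{equation}\label{eq:uE}
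u^E=\widehat{f^H}+Du^E .
\end{equation}
The following lower bound is proved in \S\ref{sec:cascade}.

\begin{proposition}[Growth along the cascade]\label{prop:growth}
There is $c_N>0$, depending only on $N$ and $\gamma_0$, such that
\[
\abs{u^E(T,1,\eta)}\ge c_NT^{R-\sigma}\qquad\text{for }T\le\eta\le T+1 .
\]
\end{proposition}

\noindent\textbf{Step 3: Stability.}
The next proposition is proved in \S\ref{sec:stab}, using the estimates of
\S\ref{sec:norm}.

\begin{proposition}[Persistence of the last echo]\label{prop:stab}
Let $\sigma\ge R+4$. There are $\delta_N,T_N,C_N>0$, depending only on $N$, such that
for $0<\delta\le\delta_N$ and $T\ge T_N$, equation \eqref{eq:VP} with
$h_{in}=f^L+f^H$ has a solution on $[0,T]$, and
\[
\abs{\widehat f(T,1,\eta)-u^E(T,1,\eta)}\le C_N\bigl(\delta+T^{-1/2}\bigr)T^{R-\sigma}
\qquad\text{for }\eta\ge0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} from Propositions \ref{prop:growth} and
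\ref{prop:stab}]
Let $c=c_N/2$ and $\delta_0=\min\bigl(\delta_N,c_N/(4C_N)\bigr)$. Since $b\le a$, there
is a constant $K\ge1$, depending only on $\varphi$, such that
$\abs{f^L+f^H}<4\pi Ka/(1+v^2)$. Take $\eps_0$ so small that every $T\ge\eps_0^{-3}$
satisfies
\[
T\ge\max(2N,T_N),\qquad Ka\le T^{-1/3}\le\delta_0 .
\]
Put $\delta'=\max(\delta,Ka)\le\delta_0$ and
\[
h_{in}=\frac{4\pi(\delta'-\delta)}{1+v^2}+f^L+f^H .
\]
This function is real analytic, and $f^0+h_{in}>0$. If $T\ge\delta^{-3}$, then
$\delta'=\delta$, so $h_{in}$ has mean zero. Since $\jap v^{-1}\in H^\sigma(\Real)$,
\[
\norm{\jap vh_{in}}_{H^\sigma}\lesssim_\sigma a+b(N+T)^\sigma\lesssim_\sigma a\le\eps^{3/2}.
\]
This gives \eqref{eq:data} after decreasing $\eps_0$.

Now $f^0+h_{in}$ is the sum of $f^L+f^H$ and the background with parameter $\delta'$.
Moving a function of $v$ from the perturbation to the background changes neither $F$
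nor the modes $k\neq0$ of $f$. We may therefore apply Proposition \ref{prop:stab} with
$\delta'$ in place of $\delta$. As $C_N(\delta'+T^{-1/2})\le2C_N\delta_0\le c_N/2$, the
two propositions give
\[
\abs{\widehat f(T,1,\eta)}\ge c\,T^{R-\sigma}\qquad\text{for }T\le\eta\le T+1 .
\]
Hence $\abs{\widehat E(T,\pm1)}=\abs{\widehat f(T,1,T)}\ge c\,T^{R-\sigma}$, and for
every $z\ge0$,
\[
\norm{f(T)}_{H^{\sigma-R+z}}^2\ge
\int_T^{T+1}\eta^{2(\sigma-R+z)}\abs{\widehat f(T,1,\eta)}^2\,d\eta\ge c^2T^{2z}.
\qedhere
\]
\end{proof}

\section{Growth of the approximate solution}\label{sec:cascade}
The kernel in \eqref{eq:D} has a fixed sign, so there is no cancellation.

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Let $\kappa=\frac12N^{-2-\gamma_0}$. We show by downward induction on $k=N,\dots,1$
that
\begin{equation}\label{eq:ind}
(-\zeta)^{N-k}u^E(t,k,\eta)\ge e^{-N}b\,(\kappa aT)^{N-k}
\quad\text{if}\quad T-k+1\le\eta\le T+1,\quad\frac\eta{k+1}\le t\le T .
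\end{equation}
On the mode $k=N$ we have $u^E=\widehat{f^H}$, and \eqref{eq:ind} follows from
\eqref{eq:modes}.

Let $1\le k<N$, and let $(t,\eta)$ be as in \eqref{eq:ind}. By \eqref{eq:uE},
$u^E(t,k,\eta)$ is given by \eqref{eq:D} with $u=u^E$. The factor
$\varphi(\eta-(k+1)\tau)$ vanishes unless $\eta-1<(k+1)\tau<\eta$. All such $\tau$ lie
in $[0,t]$, so
\[
\int_0^t\varphi\bigl(\eta-(k+1)\tau\bigr)\,d\tau=\frac1{k+1}\ge\frac1N .
\]
For such $\tau$ we have $T-k\le(k+1)\tau\le T+1$ and $(k+1)\tau/(k+2)\le\tau\le T$.
Thus the induction hypothesis applies to $u^E(\tau,k+1,(k+1)\tau)$. Moreover,
\[
\eta-k\tau\ge\tau\ge\frac{T-k}{k+1}\ge\frac T{2N}.
\]
Inserting these bounds and $(k+1)^{-\gamma_0}\ge N^{-\gamma_0}$ into \eqref{eq:D}
proves \eqref{eq:ind}.

Finally, take $k=1$ and $t=T$. Since $b(aT)^{N-1}=T^{R-\sigma}$, the proposition holds
with $c_N=e^{-N}\kappa^{N-1}$.
\end{proof}

\section{The norm and the basic estimates}\label{sec:norm}
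For $(t,k,\eta)\in[0,T]\times\Integers\times\Real$, define
\[
\Lambda=64\,aT=64\,T^{1/2},\qquad m(k,\eta)=\abs k+\frac{\abs\eta}T,\qquad
w(t,k,\eta)=\Lambda^{\abs k}e^{(2-t/T)\,m(k,\eta)} .
\]
The first factor of $w$ controls the echoes. The second absorbs the derivative in the
nonlinearity, and it costs only a constant at the frequency $(N,T)$ of $f^H$. Let $X$
be the Banach space of continuous, real, even functions $u$ on
$[0,T]\times\Integers\times\Real$ such that
\[
\norm u:=\sum_{k\in\Integers}[u]_k<\infty,\qquad
[u]_k:=\sup_{t,\eta}\,w(t,k,\eta)\abs{u(t,k,\eta)} .
\]
The three functions in \eqref{eq:modes} belong to $X$.

\begin{lemma}\label{lem:est}
For $u,u'\in X$,
\begin{gather}
\norm{B(u,u')}\le T^2\norm u\,\norm{u'},\label{eq:bil}\\
\norm{Su}\le32\pi^2\delta\norm u,\qquad\norm{Du}\le\tfrac14\norm u,\qquad
\norm{Uu}\le\tfrac14\Lambda^2\norm u .\label{eq:lin}
\end{gather}
\end{lemma}
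\begin{proof}
Let $0\le\tau\le t\le T$ and write $m=m(k,\eta)$. By the triangle inequality and
$\Lambda\ge1$,
\[
w(t,k,\eta)=e^{-(t-\tau)m/T}w(\tau,k,\eta)
\le e^{-(t-\tau)m/T}\,w(\tau,\ell,\ell\tau)\,w(\tau,k-\ell,\eta-\ell\tau).
\]
Since $\abs{\eta-k\tau}\le Tm$, it follows that
\[
w(t,k,\eta)\abs{B(u,u')(t,k,\eta)}
\le\sum_\ell[u]_\ell[u']_{k-\ell}\int_0^tTm\,e^{-(t-\tau)m/T}d\tau
\le T^2\sum_\ell[u]_\ell[u']_{k-\ell}.
\]
Summing over $k$ gives \eqref{eq:bil}. The same bound shows that the series
\eqref{eq:B} converges uniformly, so $B(u,u')$ is continuous.

For \eqref{eq:lin}, put $s=\eta-\ell\tau$. The triangle inequality and $2/T\le1/2$ give
\begin{equation}\label{eq:ratio}
w(t,k,\eta)\le w(\tau,k,\eta)\le
\Lambda^{\abs k-\abs\ell}\,e^{2\abs{k-\ell}+\abs s/2}\,w(\tau,\ell,\ell\tau).
\end{equation}
In $Su$ only the term $\ell=k\ne0$ occurs. Changing variables from $\tau$ to $s$, we get
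\[
[Su]_k\le4\pi^2\delta\,[u]_k\int_\Real\abs se^{-\abs s/2}\,ds=32\pi^2\delta\,[u]_k .
\]
In $B(u,\widehat{f^L})$ we have $k=\ell\pm1$, and $\abs s\le1$ on the support of the
integrand. There $\abs{\eta-k\tau}=\abs{s\mp\tau}\le T+1$. By \eqref{eq:ratio} and
$\int\varphi=1$, the term with indices $(k,\ell)$, multiplied by $w(t,k,\eta)$, is at
most
\[
e^{5/2}a(T+1)\,\Lambda^{\abs k-\abs\ell}[u]_\ell
\le16\,aT\,\Lambda^{\abs k-\abs\ell}[u]_\ell
=\tfrac14\Lambda^{1+\abs k-\abs\ell}[u]_\ell
\]
in absolute value. Each $\ell\ne0$ contributes one term to $D$, with
$\abs k-\abs\ell=-1$, and one term to $U$, with $\abs k-\abs\ell=1$. Summing over
$\ell$ completes the proof.
\end{proof}

\section{Stability of the cascade}\label{sec:stab}
\begin{proof}[Proof of Proposition \ref{prop:stab}]
We look for a solution of \eqref{eq:duhamel}, with
$G(0)=\widehat{f^0}+\widehat{f^L}+\widehat{f^H}$, in the form
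\begin{equation}\label{eq:ansatz}
G=\widehat{f^0}+\widehat{f^L}+u+Uu,\qquad u\in X .
\end{equation}
By \eqref{eq:modes} and \eqref{eq:free}, $G-u$ is field-free. Therefore
\[
B(G,G)=B(u,G)=Su+Du+Uu+Q(u,u),\qquad Q(u,u'):=B(u,u'+Uu').
\]
The large term $Uu$ now appears on both sides of \eqref{eq:duhamel} and cancels. What
remains is
\begin{equation}\label{eq:fix}
u=\Phi(u):=\widehat{f^H}+Du+Su+Q(u,u).
\end{equation}

By Lemma \ref{lem:est}, $\norm{Q(u,u')}\le T^2\Lambda^2\norm u\,\norm{u'}$. Next, we have
$2\abs\eta/T-\abs{\eta-T}\le2$ for all $\eta$, so \eqref{eq:modes} and \eqref{eq:param}
give
\begin{equation}\label{eq:r}
r:=\norm{\widehat{f^H}}\le\pi e^{2N+2}\,b\Lambda^N\lesssim_N\Lambda T^{R-\sigma}.
\end{equation}
Since $\sigma\ge R+4$, it follows that
\begin{equation}\label{eq:q}
q:=T^2\Lambda^2r\lesssim_NT^{7/2+R-\sigma}\le T^{-1/2}.
\end{equation}
Choose $\delta_N$ and $T_N\ge 2N$ so that $32\pi^2\delta\le\frac18$ and
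$q\le\frac1{16}$. On the ball $\norm u\le2r$ we then have
\[
\norm{\Phi(u)}\le r+\tfrac12r+\tfrac14r+4qr\le2r ,
\]
and $\Phi$ has Lipschitz constant at most $\frac14+\frac18+4q\le\frac58$. Hence
\eqref{eq:fix} has a solution $u$ in this ball. By Lemma \ref{lem:classical}, the
function \eqref{eq:ansatz} equals $\widehat{f^0}+\widehat f$, where $f$ is the profile
of the solution of \eqref{eq:VP} with $h_{in}=f^L+f^H$.

Subtracting \eqref{eq:uE} from \eqref{eq:fix} gives $u-u^E=D(u-u^E)+Su+Q(u,u)$. By
\eqref{eq:lin}, \eqref{eq:r} and \eqref{eq:q},
\[
\tfrac34\norm{u-u^E}\le(64\pi^2\delta+4q)\,r
\lesssim_N\bigl(\delta+T^{-1/2}\bigr)\Lambda T^{R-\sigma}.
\]
At $k=1$ and $\eta\ge0$, the functions $\widehat{f^0}$, $\widehat{f^L}$ and $Uu$ all
vanish, so $\widehat f(T,1,\eta)=u(T,1,\eta)$. Since $w(T,1,\eta)\ge\Lambda$, we
conclude that
\[
\abs{\widehat f(T,1,\eta)-u^E(T,1,\eta)}\le\Lambda^{-1}\norm{u-u^E}
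\lesssim_N\bigl(\delta+T^{-1/2}\bigr)T^{R-\sigma}.\qedhere
\]
\end{proof}

\appendix
\section{From the Fourier equation to classical solutions}\label{sec:app}
We include the routine verification that the fixed point is the solution of
\eqref{eq:VP}. All bounds in this appendix are qualitative and may depend on $T$.

\begin{lemma}\label{lem:classical}
Let $h_{in}$ be $C^1$, with $\jap v^2(\abs{h_{in}}+\abs{\nabla h_{in}})$ bounded. Suppose
that $G\in X$ solves \eqref{eq:duhamel} with $G(0)=\widehat{f^0}+\widehat{h_{in}}$. Then
\eqref{eq:VP} has exactly one solution on $[0,T]$, and its profile satisfies
$\widehat{f^0}+\widehat f=G$.
\end{lemma}
\begin{proof}
The function $G$ is continuous and decays exponentially in $(k,\eta)$, uniformly in $t$.
By \eqref{eq:duhamel}, the same is true of $\partial_tG$. Define $f$ and $E$ by
\[
\widehat{f^0}+\widehat f=G,\qquad
\widehat E(t,k)=-ik\widehat W(k)\,G(t,k,kt)\ \ (k\neq0),\qquad \widehat E(t,0)=0 .
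\]
Both are real because $G$ is real and even. Moreover $f$ is $C^1$, and $E$ and
$\partial_xE$ are continuous and bounded. Inverting the Fourier transform in
\eqref{eq:duhamel} gives the first equation in \eqref{eq:glide}. Thus
$F(t,x,v)=f^0(v)+f(t,x-tv,v)$ solves $\partial_tF+v\partial_xF+E\partial_vF=0$, and it
is constant along the flow of $\dot x=v$, $\dot v=E(t,x)$.

On $[0,T]$ this flow changes $v$ by a bounded amount, and its inverse has bounded
derivative. Hence $\jap v^2(\abs F+\abs{\nabla_{x,v}F})$ is bounded. In particular $F(t)$
is integrable, and $\widehat\rho(t,k)=G(t,k,kt)$ for $k\ne0$. So $E$ is the field
generated by $F$, and $h=F-f^0$ solves \eqref{eq:VP}.

If $(F',E')$ is another solution with the same data, then
\[
(\partial_t+v\partial_x+E'\partial_v)(F'-F)=-(E'-E)\,\partial_vF .
\]
The kernel $\partial_xW$ is a multiple of $\sum_{k\ge1}k^{-\gamma_0}\sin kx$, which is
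bounded for $\gamma_0\ge1$. Hence $\norm{E'-E}_{L^\infty}\lesssim\norm{F'-F}_{L^1}$. The
flow of $(v,E')$ preserves measure and $\partial_vF$ is bounded in $L^1$, so
\[
\norm{(F'-F)(t)}_{L^1}\lesssim\int_0^t\norm{(F'-F)(\tau)}_{L^1}\,d\tau .
\]
Gr\"onwall's inequality gives $F'=F$.
\end{proof}

\end{document}
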